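\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\nF}{n_{\rm F}}
\newcommand{\GF}{G_{\rm F}}
\newcommand{\mpl}{m_{\rm Pl}}
\newcommand{\Ys}{Y_{\rm sat}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Gh}{\widehat{\Gamma}}

\title{\bf Sterile neutrino dark matter\\ without a fine-tuned mass splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Two GeV-scale sterile neutrinos can generate the lepton asymmetry that is needed for resonant production of keV-scale dark matter. In the known solutions, their Majorana mass difference cancels against a Higgs-induced one to many digits. For a pseudo-Dirac pair close to equilibrium, we reduce the dynamics to a single equation, which describes the recently found self-amplification of the asymmetry in closed form. Amplification requires a physical splitting below $\sim 6\times10^{-5}$~eV, whatever the mass and mixing strength. A cancellation is therefore unavoidable if the pair generates the active neutrino masses. It is no longer needed if these masses have another source: a Planck-suppressed splitting $\sim v^2/\mpl$ has the right size, no CP violation is required, and a seed as small as the baryon asymmetry suffices. For splittings spanning a factor of two, we show that the leading-order equation yields $|n_L/s|\ge 8\times10^{-5}$, enough for all of dark matter at 7~keV.
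\end{abstract}

\tableofcontents

\section{Introduction}

Right-handed neutrinos offer an economical way to connect dark matter with laboratory physics. If one of them has a mass of a few keV, it can be produced resonantly from a lepton asymmetry at $T\sim0.2$~GeV~\cite{sf}. The asymmetry must be about $10^6$ times the baryon asymmetry. It may arise when two further right-handed neutrinos, with a common mass $M\sim$~GeV, freeze out and decay~\cite{singlet,late}.

In the minimal model~\cite{as}, the heavy pair also generates the active neutrino masses. Its physical mass splitting is then
\begin{equation}
 \Delta\;\approx\;\bigl|\,\Delta M+\delta m\,e^{2i\,{\rm Re}\,z}\bigr|\;, \label{split}
\end{equation}
where $\Delta M$ is the difference of the Majorana masses and $z$ is the Casas-Ibarra angle. The difference $\delta m$ of the two non-zero active masses equals $4.1\times10^{-2}$~eV for the normal and $7.5\times10^{-4}$~eV for the inverted hierarchy. Ghiglieri and Laine~\cite{gl} showed that all of dark matter can be produced if the two terms in eq.~\eqref{split} cancel, with $\Delta M$ and ${\rm Re}\,z$ each fixed at the ppm level (cf.\ also refs.~\cite{roy,est}).

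The most complete study to date is the numerical scan by Drewes, Georis, Klari\'c, Shaposhnikov and Timiryasov~\cite{ign}. They discovered that the matter potential induced by the lepton asymmetry, a term contained in the equations of ref.~\cite{gl}, makes the asymmetry amplify itself, by almost three orders of magnitude at their benchmark point. They call this ``ignition''. (A related instability is known from active-sterile oscillations~\cite{ftv}.) Ignition enlarges the viable range of masses and mixings. However, the viable splittings correspond to macroscopic oscillation lengths and lie far below $\delta m$, so the cancellation remains.

The aim of this paper is to find out whether the cancellation can be dispensed with. A lepton number symmetry can keep $\Delta$ small~\cite{sym}, provided that the active masses come from elsewhere. But this symmetry also removes the CP violation by which the pair normally creates an asymmetry. We therefore need to know whether ignition alone can bridge the six orders of magnitude between the baryon asymmetry and dark matter production, and for which splittings.

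After specifying the framework (cf.\ sec.~\ref{se:frame}), we derive an effective equation for the asymmetry (cf.\ sec.~\ref{se:eff}). It implies an upper bound on $\Delta$, of order $1/(\GF\mpl)$. This excludes the untuned minimal model in the regime considered, and points to a splitting of Planck-scale origin (cf.\ sec.~\ref{se:split}). For such a splitting we then bound the final asymmetry from both sides (cf.\ sec.~\ref{se:ex}). All results are analytic, and the numbers quoted are evaluations of the formulae given.

\section{Summary of framework}\label{se:frame}

We combine the heavy pair into a Dirac field $\Psi$ with lepton number one,
\begin{equation}
 \mathcal{L}=\mathcal{L}_{\rm SM}+\mathcal{L}_{\rm keV}+\bar\Psi(i\gamma^\mu\partial_\mu-M)\Psi
 -\bigl(h_a\bar\Psi_R\,\tilde\phi^\dagger\ell_a+{\rm H.c.}\bigr)+\delta\mathcal{L}\;. \label{L}
\end{equation}
Here $\mathcal{L}_{\rm keV}$ describes the dark matter state, and $\delta\mathcal{L}$ violates lepton number and induces the splitting $\Delta$. The mixings are $\theta_a\equiv h_av/(\sqrt2M)$, with $v\simeq246$~GeV and $U^2\equiv\sum_a|\theta_a|^2$. The minimal model takes this form at large $|{\rm Im}\,z|$, up to Yukawa couplings of relative size $e^{-2|{\rm Im}\,z|}$.

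We choose $|\theta_a|^2=U^2/3$ and treat Standard Model rates as flavour-independent, so that there is a single lepton chemical potential $\mu$. We work within the Fermi theory, at temperatures where medium effects do not suppress the mixing, i.e.\ $M\ll m_W$ and $T\ll10\,(M/{\rm GeV})^{1/3}$~GeV.

For each co-moving momentum $k$ and helicity $\tau=\pm$, let $\rho_\tau$ be the density matrix in the basis $(\Psi,\bar\Psi)$. The evolution equations of refs.~\cite{gl19,bs}, on which ref.~\cite{gl} is based, become
\begin{align}
 \dot\rho_\tau&=-i[H_\tau,\rho_\tau]-\tfrac12\{\Gamma_\tau,\rho_\tau-\nF-\tilde\mu\,\sigma_3\}\;, \label{rho}\\
 \dot n_L+3Hn_L&=\sum_\tau\int_{\bf k}{\rm tr}\bigl[\sigma_3\Gamma_\tau(\rho_\tau-\nF-\tilde\mu\,\sigma_3)\bigr]\;. \label{nL}
\end{align}
Here $H$ is the Hubble rate, $\nF$ is the Fermi distribution at $\omega\equiv\sqrt{k^2+M^2}$, and $\tilde\mu\equiv(\mu/T)\,\nF(1-\nF)$. The coefficients read
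\begin{align}
 \Gamma_\tau&=\Gamma\,(1+r_\tau\sigma_3)\;, & r_\tau&\equiv-\tau r\;, \\
 H_\tau&=\tfrac12(\omega_\Delta\sigma_1+\omega_\tau\sigma_3)\;, & \omega_\tau&\equiv\omega_\mu+\tau\omega_T\;.
\end{align}
The mean rate $\Gamma$ and its helicity asymmetry $0\le r<1$ are computed in appendix~\ref{app}.

The three frequencies are
\begin{equation}
 \omega_\Delta=\frac{M\Delta}{\omega}\;,\qquad
 \omega_T=U^2\,\tilde b\,k\;,\qquad
 \omega_\mu=U^2\,V\;,\qquad V\equiv\kappa\,\GF T^2\mu\;, \label{freq}
\end{equation}
with $\tilde b\simeq80\,\GF^2T^4$. The last two follow from the active neutrino potential~\cite{nr}. Denoting $k_\pm\equiv(\omega\pm k)/2$, it shifts the negative-helicity $\Psi$ by $U^2(V-\tilde b\omega)k_+/\omega$ and the negative-helicity $\bar\Psi$ by $U^2(-V-\tilde b\omega)k_-/\omega$. For positive helicity, $k_+$ and $k_-$ are interchanged. In a neutral plasma with massless leptons and four massless quarks, eqs.~(2.33), (2.34) and (3.15) of ref.~\cite{gl15} give
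\begin{equation}
 n_L=T^2\mu\;,\qquad \kappa=\frac{13\sqrt2}{12}\;. \label{susc}
\end{equation}
Removing the charm quark and the $\tau$-lepton changes $V/n_L$ by less than 5\%.

We have dropped the $\mu$-dependence of $\Gamma_\tau$, which is of relative order $\mu/T\lesssim10^{-2}$. That of $H_\tau$ must be kept, because $\omega_\mu/\omega_T$ is enhanced by a factor $\propto m_W^2/T^2$. No CP-violating phase appears in eqs.~\eqref{rho}--\eqref{freq}.

\section{Effective equation for the asymmetry}\label{se:eff}

\subsection{Elimination of the density matrices}

Let $x\equiv\ln(M/T)$ and $\J\equiv\dot x=3c_s^2H$, where $c_s$ is the speed of sound. The solutions of ref.~\cite{gl} have $\Gamma\sim\J$. We consider $\Gamma\gg\J$ instead. The density matrices are then fast variables, and can be eliminated as in the strong washout regime of leptogenesis~\cite{ggk}. The leading correction to this step is given in sec.~\ref{ss:nlo}.

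Writing $\rho_\tau=\nF+\delta+{\bf P}\cdot\boldsymbol\sigma$ and $\mathcal{S}\equiv-\dot n_{\rm F}$, eq.~\eqref{rho} has the components
\begin{align}
 \dot\delta&=\mathcal{S}-\Gamma[\delta+r_\tau(P_3-\tilde\mu)]\;, &
 \dot P_1&=-\omega_\tau P_2-\Gamma P_1\;,\nonumber\\
 \dot P_3&=\omega_\Delta P_2-\Gamma[P_3-\tilde\mu+r_\tau\delta]\;, &
 \dot P_2&=\omega_\tau P_1-\omega_\Delta P_3-\Gamma P_2\;. \label{bloch}
\end{align}
We set the left-hand sides to zero. The second column yields $\omega_\Delta P_2=-\Gamma aP_3$, with $a\equiv\omega_\Delta^2/(\Gamma^2+\omega_\tau^2)$. The first column then yields
\begin{equation}
 P_3=\frac{(1-r^2)\tilde\mu-r_\tau\mathcal{S}/\Gamma}{a+1-r^2}\;.
\end{equation}
The trace in eq.~\eqref{nL} equals $2\Gamma[P_3-\tilde\mu+r_\tau\delta]=2\omega_\Delta P_2$, {\it viz.}
\begin{equation}
 2F_\tau\bigl[r_\tau\mathcal{S}-(1-r^2)\Gamma\tilde\mu\bigr]\;,\qquad
 F_\tau\equiv\frac{\omega_\Delta^2}{D_\tau}\;,\qquad
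 D_\tau\equiv\omega_\Delta^2+(1-r^2)(\Gamma^2+\omega_\tau^2)\;. \label{F}
\end{equation}
Summing over helicities, with $D_+-D_-=4(1-r^2)\omega_T\omega_\mu$, we obtain
\begin{equation}
 \dot n_L+3Hn_L=\int_{\bf k}\frac{4(1-r^2)\,\omega_\Delta^2}{D_+D_-}
 \Bigl\{2r\mathcal{S}\,\omega_T\omega_\mu-\Gamma\tilde\mu\bigl[\omega_\Delta^2+(1-r^2)(\Gamma^2+\omega_T^2+\omega_\mu^2)\bigr]\Bigr\}\;. \label{master}
\end{equation}
This holds for arbitrary ratios of $\omega_\Delta$, $\omega_T$, $\omega_\mu$ and $\Gamma$.

During freeze-out $\mathcal{S}>0$, and the first term has the sign of $\mu$. The reason is as follows. For each helicity, the more weakly coupled state is overabundant and drains by oscillating into its partner. These conversions raise lepton number for $\tau=-$ and lower it for $\tau=+$. A positive $\mu$ brings the former closer to resonance and moves the latter away from it.

\subsection{Momentum-averaged form}

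For explicit solutions we follow ref.~\cite{gl} and average the coefficients of eqs.~\eqref{rho} and \eqref{nL} over an equilibrium distribution. We use Boltzmann statistics, given that $\zeta\equiv M/T\ge2$ in our examples. In this case $\Gamma$ stands for $\langle\Gamma\rangle$ and $r$ for $\langle r\Gamma\rangle/\langle\Gamma\rangle$.

Let $s$ be the entropy density, $Y\equiv n_L/s$, and $Y_{\rm eq}$ the equilibrium yield of one heavy state. With primes denoting $x$-derivatives, we define
\begin{gather}
 \Gh\equiv\frac{\Gamma}{\J}\;,\qquad S\equiv-Y_{\rm eq}'\;,\qquad w\equiv\frac{4sY_{\rm eq}}{T^3}\;,\qquad W\equiv(1-r^2)\,w\,\Gh\;,\nonumber\\
 Y_T\equiv\frac{\tilde b\langle k\rangle}{\kappa\GF s}\;,\qquad
 Y_\Delta\equiv\frac{\langle\omega_\Delta\rangle}{\sqrt{1-r^2}\,U^2\kappa\GF s}\;,\qquad
 g\equiv\frac{4rS}{Y_T}\;,\qquad \Ys^2\equiv\frac{2gY_T^2}{W}\;. \label{lecs}
\end{gather}
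We drop $\Gamma^2$ next to $\omega_T^2$; their ratio is below 2\% for $2\le\zeta\le6$. Substituting $\mathcal{S}\to\J S$ and $\tilde\mu\to wY/4$ in eq.~\eqref{master} gives
\begin{equation}
 Y'=W\,Y_\Delta^2\;\frac{(\Ys^2-B-Y^2)\,Y}{B^2+2(Y_\Delta^2-Y_T^2)Y^2+Y^4}\;,\qquad B\equiv Y_\Delta^2+Y_T^2\;. \label{eff}
\end{equation}
If $\Ys^2>B$, the symmetric state is unstable, and $|Y|$ is driven towards $(\Ys^2-B)^{1/2}$. The instability is linear, so the seed need not exceed any threshold.

That $\Ys^2>B$ implies an instability does not rely on the growth being slow. Freeze the coefficients, and linearize the averaged eqs.~\eqref{rho} and \eqref{nL} around their stationary solution with $Y=0$. At fixed $Y$, perturbations of $\rho_\tau$ decay, because $\Gamma_\tau$ is positive definite. A perturbation $Y\propto e^{\lambda x}$ therefore induces a response $Y'=\Lambda(\lambda)Y$, with $\Lambda$ continuous and bounded for $\lambda\ge0$. Now $\Lambda(0)$ is the growth rate in eq.~\eqref{eff}. If it is positive, $\lambda=\Lambda(\lambda)$ has a positive root.

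It is helpful to use $\varphi\equiv Y_\Delta^2/B$ as the time variable. It increases from 0 to 1 according to $\varphi'=2p\,\varphi(1-\varphi)$, where $p\equiv[\ln(Y_\Delta/Y_T)]'\approx4.6$. Eq.~\eqref{eff} turns into
\begin{equation}
 \frac{{\rm d}\ln|Y|}{{\rm d}\varphi}=\frac{g}{p}\;
 \frac{1-(B+Y^2)/\Ys^2}{1+2(2\varphi-1)Y^2/B+Y^4/B^2}\;. \label{clock}
\end{equation}
The number of available $e$-folds is thus about $g/p$, evaluated when the vacuum and thermal splittings cross. The function $g$ depends on neither $\Delta$ nor $U^2$. A change of $\Delta$ only moves the crossing temperature, as $\Delta^{1/p}$. This is why no narrow resonance condition arises.

\section{Size of the mass splitting}\label{se:split}

We first determine how large $\Delta$ can be (cf.\ sec.~\ref{ss:bound}), and then how a suitable value arises (cf.\ sec.~\ref{ss:nat}).

\subsection{Upper bound}\label{ss:bound}

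Let us return to eq.~\eqref{master}, without momentum averaging. Since $\dot k=-Hk$, $\dot T=-\J T$ and $\J\le H$,
\begin{equation}
 \frac{\mathcal{S}}{\nF(1-\nF)}=\frac{\J\omega^2-Hk^2}{\omega T}\le\frac{\J M^2}{\omega T}\;.
\end{equation}
The square bracket in eq.~\eqref{master} is at least $2\sqrt{1-r^2}\,\omega_\Delta\omega_T$. Using $r<1$ and eq.~\eqref{freq}, a mode can therefore increase $|Y|$ only if
\begin{equation}
 \Delta<\frac{\kappa\,U^2\GF T^2M\J}{\Gamma\sqrt{1-r^2}}\;. \label{mode}
\end{equation}
All terms of the rates in eq.~\eqref{rates} are positive. Keeping the last one and using $k_+k_-=M^2/4$,
\begin{equation}
 \Gamma\sqrt{1-r^2}\;\ge\;\frac{10\,\mathcal{N}U^2\GF^2T^4M}{\pi^3}\sqrt{1-\frac{k^2}{9\omega^2}}
 \;\ge\;\frac{20\sqrt2\,\mathcal{N}U^2\GF^2T^4M}{3\pi^3}\;,
\end{equation}
where $\mathcal{N}$ counts the scattering channels. When this is inserted in eq.~\eqref{mode}, $M$, $U^2$ and $k$ all cancel, and we are left with
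\begin{equation}
 \Delta<\Delta_{\max}\equiv\frac{3\pi^3\kappa}{20\sqrt2\,\mathcal{N}}\,\frac{\J}{\GF T^2}
 \;\approx\;\frac{8}{\GF\mpl}\;\approx\;6\times10^{-5}~{\rm eV}\;. \label{max}
\end{equation}
The number refers to $\mathcal{N}=8$ and to $\J$ from eq.~\eqref{eos} at $T=1$~GeV, with $\mpl=1.22\times10^{19}$~GeV. As $\J\propto T^2/\mpl$, temperature enters only through the particle content of the plasma. For $\Delta>\Delta_{\max}$ every mode washes out the asymmetry, whatever its amplitude.

In the minimal model, $\Delta_{\max}/\delta m\approx1.5\times10^{-3}$ for the normal and $0.08$ for the inverted hierarchy. Hence no choice of mass or mixing strength lets a pseudo-Dirac pair ignite close to equilibrium without a cancellation in eq.~\eqref{split}. The bound makes no statement about small $|{\rm Im}\,z|$ or about $\Gamma\lesssim\J$.

\subsection{A splitting without cancellations}\label{ss:nat}

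The term $\delta m$ appears in eq.~\eqref{split} only because the pair is responsible for the active masses. Suppose instead that lepton number is violated by dimension-five operators~\cite{weinberg,bgs},
\begin{equation}
 \delta\mathcal{L}=-\frac{m_{ab}}{v^2}\,(\bar\ell^{\,c}_a\tilde\phi^*)(\tilde\phi^\dagger\ell_b)
 -\frac{C}{2\mpl}\,\phi^\dagger\phi\;\bar\Psi^c_L\Psi^{ }_L+{\rm H.c.}\;, \label{dL}
\end{equation}
where $m_{ab}$ is the active mass matrix. The light fields are the same as in the minimal model. The left-handed heavy state is $\Psi_L+\theta_a\nu_a$, and the splitting equals the modulus of its Majorana mass,
\begin{equation}
 \Delta=\Bigl|\,\frac{Cv^2}{2\mpl}+\theta_a^*m_{ab}\theta_b^*\Bigr|\;,\qquad
 \frac{v^2}{2\mpl}=2.5\times10^{-6}~{\rm eV}\;. \label{nat}
\end{equation}
The active masses now enter with a factor $U^2$, as was noted in ref.~\cite{aos}. For $U^2\le2\times10^{-7}$ their contribution is $\lesssim10^{-8}$~eV, and can be neglected.

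Given that $v^2=1/(\sqrt2\GF)$, the first term has the same parametric form as eq.~\eqref{max}. For $|C|\lesssim1$ it lies safely below the bound. A soft Majorana mass of the same size would serve equally well, and is technically natural.

The first operator in eq.~\eqref{dL} could originate from two further right-handed neutrinos of mass $M_R\sim$~TeV, which can also generate the baryon asymmetry~\cite{pu,kst}. Such states feed into $\Delta$ at two loops~\cite{ist}. Up to logarithms, power counting gives $\sim U^2m_\nu[MM_R/(8\pi^2v^2)]^2$, which is harmless for $M_R\lesssim10^6$~GeV.

Any baryogenesis mechanism that generates $B-L$ above the electroweak crossover leaves a lepton asymmetry $|Y|\sim10^{-10}$. This is our seed. The field $\Psi$ hardly erases it at early times. Its washout rate is $W\varphi$, which in the examples below is at most $0.5$ at $T=M/2$ and decreases roughly as $T^{-7}$ towards higher temperatures.

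\section{Examples of successful solutions}\label{se:ex}

\subsection{Parameters and result}

We set $\mathcal{N}=8$ (cf.\ appendix~\ref{app}) and represent the equation of state~\cite{eos} by a power law, adapted to the range $T=0.3...1$~GeV,
\begin{equation}
 s=31.7\,T^3\Bigl(\frac{T}{\rm GeV}\Bigr)^{0.3}\;,\qquad
 \J=1.06\times10^{-18}~{\rm GeV}\,\Bigl(\frac{T}{\rm GeV}\Bigr)^{2.15}\;. \label{eos}
\end{equation}
All coefficients of eq.~\eqref{eff} are then explicit functions of $\zeta$. Denoting by $Y_0$ the seed at $\zeta=2$, we consider two cases,
\begin{align}
 \mbox{I:}&\quad M=2~{\rm GeV}, && U^2=2\times10^{-7}, && \Delta=0.54...1.09~\mu{\rm eV}, && |Y_0|=10^{-11}...10^{-4}\;,\nonumber\\
 \mbox{II:}&\quad M=2.5~{\rm GeV}, && U^2=6.78\times10^{-8}, && \Delta=0.56...1.12~\mu{\rm eV}, && |Y_0|=6\times10^{-8}...10^{-4}\;.\nonumber
\end{align}
The splittings correspond to $|C|\approx0.22...0.45$. The smallest seed of case I is below the baryon asymmetry, and that of case II is the total initial asymmetry used in ref.~\cite{gl}. We now show that, for all splittings and seeds in these ranges, the solution of eq.~\eqref{eff} ends up at
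\begin{equation}
 0.8\times10^{-4}\le|Y_\infty|\le2.5\times10^{-4}\quad\mbox{(I)}\;,\qquad
 1.2\times10^{-4}\le|Y_\infty|\le3.7\times10^{-4}\quad\mbox{(II)}\;. \label{result}
\end{equation}

\subsection{Derivation of the bounds}

\begin{table}[t]
\centering\small
\begin{tabular}{c|ccccc|cccc}
 $\zeta$ & $r$ & $\Gh$ & $w$ & $W$ & $10^3S$ & $Y_T$ & $Y_\Delta$ & $g$ & $\Ys^2$\\ \hline
 2.0 & 0.854 & 392 & 0.206 & 21.8 & 1.30 & 6.66 & 0.935 & 66.8 & 272\\
 2.5 & 0.803 & 239 & 0.154 & 13.0 & 1.58 & 4.76 & 1.88 & 106.8 & 371\\
 3.0 & 0.752 & 164 & 0.112 & 7.96 & 1.66 & 3.64 & 3.33 & 136.9 & 457\\
 3.5 & 0.703 & 122 & 0.0802 & 4.93 & 1.58 & 2.92 & 5.42 & 152.2 & 525\\
 4.0 & 0.655 & 96.0 & 0.0564 & 3.10 & 1.41 & 2.41 & 8.25 & 152.8 & 574\\
 4.5 & 0.607 & 79.5 & 0.0392 & 1.97 & 1.20 & 2.04 & 11.96 & 142.0 & 603\\
 5.0 & 0.559 & 68.3 & 0.0269 & 1.26 & 0.980 & 1.77 & 16.68 & 124.0 & 613\\
 5.5 & 0.512 & 60.7 & 0.0183 & 0.820 & 0.779 & 1.55 & 22.55 & 102.8 & 603\\
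 6.0 & 0.465 & 55.5 & 0.0123 & 0.537 & 0.604 & 1.38 & 29.73 & 81.6 & 577
\end{tabular}
\caption{\small The coefficients of eq.~\eqref{lecs} for case I. The yields $Y_T$, $Y_\Delta$ and $\Ys$ are in units of $10^{-5}$, and $Y_\Delta\propto\Delta$ is shown for $\Delta=1~\mu$eV. In this range of $\zeta$, $4.5<p<4.66$.}
\label{t1}
\end{table}

Eq.~\eqref{eff} is odd in $Y$, so we take $Y>0$. The coefficients for case I are listed in table~\ref{t1}, and we measure yields in units of $10^{-5}$.

Case II follows by rescaling. If $M\to\alpha M$, $U^2\to\alpha^{-4.85}U^2$ and $\Delta\to\alpha^{0.15}\Delta$, then at fixed $\zeta$ the yields $Y_T$, $Y_\Delta$ and $\Ys$ scale as $\alpha^{1.7}$, whereas $g$, $W$ and $\Gh$ scale as $\eta\equiv\alpha^{-2}$. With $\alpha=1.25$ we can thus use the same table, with the unit $1.461\times10^{-5}$ and with $\eta=0.64$. In case I, $\eta=1$.

The upper bounds are immediate: $Y$ decreases whenever it exceeds $\Ys$, and $\Ys<24.8$.

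For the lower bounds we divide the growth into seven intervals $\varphi_{i-1}\le\varphi\le\varphi_i$. At a given $\varphi$, the value of $\zeta$ lies between those for the largest and the smallest $\Delta$. This fixes the ranges of $g$, $\Ys$ and $B=Y_T^2/(1-\varphi)$. On each interval we thereby get bounds
\begin{equation}
 g\ge\eta\,g_-\;,\qquad B_-\le B\le B_+\;,\qquad \Ys^2\ge Q\;,
\end{equation}
valid for all $\Delta$ at once. They are collected in table~\ref{t2}.

Suppose that $Y\ge y_{i-1}$ at $\varphi_{i-1}$, and pick $y_i$ with $B_++y_i^2<Q$. As long as $Y\le y_i$, the right-hand side of eq.~\eqref{clock} is positive, so $Y$ cannot cross $y_i$ from above. Moreover, for $Y\le y_i$ and with $a_i\equiv\max(0,2\varphi_i-1)$, eq.~\eqref{clock} implies
\begin{equation}
 \frac{\rm d}{{\rm d}\varphi}\Bigl[\ln Y+\frac{a_iY^2}{B_-}+\frac{Y^4}{4B_-^2}\Bigr]
 \ge\frac{\eta\,g_-}{4.66}\Bigl(1-\frac{B_++y_i^2}{Q}\Bigr)\;.
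\end{equation}
It follows that $Y\ge y_i$ at $\varphi_i$, provided that $L_i\le R_i$, where
\begin{align}
 L_i&\equiv\ln\frac{y_i}{y_{i-1}}+\frac{a_i(y_i^2-y_{i-1}^2)}{B_-}+\frac{y_i^4-y_{i-1}^4}{4B_-^2}\;,\nonumber\\
 R_i&\equiv\frac{\eta\,g_-}{4.66}\Bigl(1-\frac{B_++y_i^2}{Q}\Bigr)(\varphi_i-\varphi_{i-1})\;. \label{LR}
\end{align}
Table~\ref{t2} gives sequences $y_i$ for which this holds. They start from the smallest seed, below which $Y$ cannot fall between $\zeta=2$ and $\varphi_0$. Therefore $Y\ge y_7$ at $\varphi=0.975$, which is reached by $\zeta=5.24$.

\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccc|cccc|ccc|ccc}
 & & & & & & & \multicolumn{3}{c|}{case I} & \multicolumn{3}{c}{case II}\\
 $i$ & $\varphi_i$ & $\zeta(\varphi_i)$ & $g_-$ & $B_-$ & $B_+$ & $Q$ & $y_i$ & $L_i$ & $R_i$ & $y_i$ & $L_i$ & $R_i$\\ \hline
 0 & 0.023 & 2.00--2.33 & & & & & $10^{-6}$ & & & 0.0041 & & \\
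 1 & 0.16 & 2.51--2.92 & 66 & 15 & 46 & 271 & $4.9\times10^{-6}$ & 1.59 & 1.61 & 0.011 & 0.99 & 1.03\\
 2 & 0.5 & 3.00--3.50 & 107 & 15 & 27 & 371 & $6.7\times10^{-3}$ & 7.22 & 7.24 & 1.0 & 4.51 & 4.62\\
 3 & 0.7 & 3.29--3.84 & 136 & 17 & 34 & 456 & 1.3 & 5.31 & 5.38 & 5.5 & 3.18 & 3.21\\
 4 & 0.8 & 3.49--4.07 & 147 & 21.7 & 43 & 497 & 5.4 & 2.63 & 2.70 & 7.0 & 1.55 & 1.65\\
 5 & 0.9 & 3.81--4.45 & 143 & 27.6 & 67 & 522 & 7.8 & 2.22 & 2.32 & 8.2 & 1.38 & 1.46\\
 6 & 0.95 & 4.14--4.83 & 130 & 43 & 106 & 557 & 8.9 & 0.86 & 0.93 & 8.9 & 0.57 & 0.60\\
 7 & 0.975 & 4.48--5.23 & 114 & 68 & 170 & 583 & 9.5 & 0.32 & 0.34 & 9.3 & 0.21 & 0.22
\end{tabular}
\caption{\small Bounds on the coefficients in the interval $\varphi_{i-1}\le\varphi\le\varphi_i$, and the resulting lower bounds $y_i$ on the asymmetry. Every row satisfies $L_i\le R_i$, cf.\ eq.~\eqref{LR}.}
\label{t2}
\end{table}

It remains to bound the later washout. The washout term of eq.~\eqref{eff} equals $-WY(F_++F_-)/2$, and $F_\tau\le1$. Hence, for $Y\le y_7$,
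\begin{equation}
 \frac{Y'}{Y}\ge-W\max\Bigl(0,\,1-\frac{\Ys^2}{B+y_7^2}\Bigr)\;.
\end{equation}
The largest $\Delta$ is the worst case. For it the second factor vanishes up to $\zeta=5.25$, is below $0.14$ up to $\zeta=5.5$, and is below $0.5$ up to $\zeta=6$. For $\zeta\ge6$, $W\le0.54\,\eta\,e^{-0.75(\zeta-6)}$. As ${\rm d}x={\rm d}\zeta/\zeta$,
\begin{equation}
 \ln\frac{y_7}{Y_\infty}\le\eta\Bigl[1.02\times0.14\,\ln\frac{5.5}{5.25}+0.82\times0.5\,\ln\frac{6}{5.5}+\frac{0.54}{6\times0.75}\Bigr]<0.17\,\eta\;.
\end{equation}
This gives $Y_\infty>8.0$ in case I and $Y_\infty>8.3$ in case II. Restoring the units, we arrive at eq.~\eqref{result}.

\subsection{Leading correction}\label{ss:nlo}

The asymmetry grows much faster than the temperature changes. The main correction to eq.~\eqref{eff} is therefore the lag of $\rho_\tau$ behind $Y$.

Since $\Gamma\ll\omega_T$, we may project eq.~\eqref{bloch} onto the four eigenstates $j=(\tau,\pm)$ of $H_\tau$. With $c_\tau\equiv\omega_\tau/(\omega_\tau^2+\omega_\Delta^2)^{1/2}$, their rates and the lepton numbers that they release are
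\begin{equation}
 \Gh_j=\Gh\,(1\pm r_\tau c_\tau)\;,\qquad \epsilon_j=\frac{r_\tau\pm c_\tau}{1\pm r_\tau c_\tau}\;.
\end{equation}
The excess yields obey $\nu_j'=-\Gh_j(\nu_j-\bar\nu_j)$, where $\bar\nu_j\equiv S/\Gh_j+\epsilon_jwY/4$, and the asymmetry obeys $Y'=\sum_j\Gh_j(\epsilon_j\nu_j-wY/4)$. Combining the two,
\begin{equation}
 Y'=Y'\big|_{\mbox{\scriptsize eq.~\eqref{eff}}}-\sum_j\epsilon_j\nu_j'\;.
\end{equation}
Inserting $\nu_j\approx\bar\nu_j$ shows that the right-hand side of eq.~\eqref{eff} gets divided by $1+K$, where $K=\sum_jK_j$ and $K_j\equiv\epsilon_j\partial_Y\bar\nu_j$. Using $F_\tau=(1-c_\tau^2)/(1-r^2c_\tau^2)$,
\begin{equation}
 K=\frac w4\sum_j\epsilon_j^2+\frac{S}{\Gh}\sum_\tau\frac{1+r^2-4r^2F_\tau}{1-r^2}\;r_\tau\partial_YF_\tau\;. \label{K}
\end{equation}
For small $Y$, the second term reduces to $g\varphi(1-\varphi)(1+r^2-4r^2\varphi)/[\Gh(1-r^2)]$. The explicit time dependence of $\bar\nu_j$ gives terms suppressed by $1/\Gh_j\lesssim0.05$.

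In the linear stage the lag can be resummed. For frozen coefficients, the growth rate $\lambda$ is related to its leading-order value $\lambda_0$ by
\begin{equation}
 \lambda=\lambda_0-\lambda\sum_j\frac{K_j}{1+\lambda/\Gh_j}\;.
\end{equation}
All $K_j$ are non-negative if $|c_\tau|\ge r$, i.e.\ for $\varphi\le1/(1+r^2)\approx2/3$. In this range, where most $e$-folds are collected, $\lambda\ge\lambda_0/(1+K)$ to all orders in the lag.

We can now estimate the effect, which is the same in both cases. For $\varphi<0.7$, eq.~\eqref{K} gives $K<0.5$, with an average near $0.3$; later on, $|K|\lesssim0.2$. In case I the first three intervals contain about 16 to 19 $e$-folds, if $g$ is averaged rather than replaced by its minimum. About 12 or more remain after the correction. The smallest sufficient seed thus moves from $10^{-11}$ to about $10^{-10}$, the size of the baryon asymmetry. The final amplitude is less sensitive, because the late $L_i$ grow with its second to fourth power.

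\subsection{Dark matter abundance}

The bound $y_7$ is reached at $T\ge0.38$~GeV, before dark matter production peaks at $T\sim0.2$~GeV. The pair stays close to equilibrium and carries less than 3\% of the entropy at $\zeta\ge3$, so there is little dilution. We can therefore use results obtained for a pre-existing asymmetry.

For a mass of 7.1~keV, flavour-symmetric asymmetries and the most favourable couplings considered, the computation of ref.~\cite{gl15} gives the observed abundance at $|Y|\approx6.6\times10^{-5}$, with an uncertainty of 10--20\% (cf.\ eq.~(5.1) of ref.~\cite{est}). For the couplings $|h_{1a}|=1.6\times10^{-13}$ adopted in ref.~\cite{gl}, the requirement found in ref.~\cite{gl19} likewise starts at $2\times10^{-5}$ per flavour, and is higher when there is dilution.

The lower bounds in eq.~\eqref{result} exceed this value by factors of 1.2 and 1.8. An excess of dark matter can be removed by reducing $|h_{1a}|$.

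\section{Conclusions}

We have reduced the non-linear dynamics of a pseudo-Dirac pair close to equilibrium to a single equation, eq.~\eqref{master}. Its averaged form, eq.~\eqref{eff}, gives the onset, growth rate and saturation of the ignition mechanism of ref.~\cite{ign} in closed form.

Two conclusions about fine-tuning follow. First, in this regime the splitting must be below $\sim6\times10^{-5}$~eV, so that a cancellation is needed as long as the pair generates the active masses. Second, dark matter production itself needs no cancellation. With the active masses described by a dimension-five operator, the two ppm-level conditions of ref.~\cite{gl} are replaced by the condition that one Planck-suppressed operator have a coefficient anywhere between about 0.22 and 0.45, at the masses and mixings chosen. This range is only the one covered by our inequalities. The price is that neutrino masses and the baryon asymmetry have to come from heavier physics.

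It is possible that even the Planck-suppressed operator is unnecessary. The example of ref.~\cite{gl} has $\Delta\approx2.6\times10^{-10}$~eV and $U^2\approx6\times10^{-9}$, so that $\Delta/U^2\approx0.04$~eV. This is just the size of the second term in eq.~\eqref{nat}. However, that point has $\Gamma\sim\J$, and we have not shown that a small seed would suffice there.

Let us finally spell out the limitations. Eq.~\eqref{result} has been derived for the leading-order equation with the stated coefficients, whereas the effect of the lag has only been estimated. Momentum averaging, Boltzmann statistics and the neglect of the $\tau$ and charm masses introduce further errors, which may reach tens of percent. These are comparable with the margin guaranteed in case I, though smaller than that in case II. A momentum-resolved numerical solution would therefore be valuable. We have also kept the 7~keV benchmark for the sake of comparison with refs.~\cite{gl,ign}, and have not addressed the X-ray and structure formation constraints on it.

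\appendix
\section{Rates and thermal averages}\label{app}

Consider a four-fermion operator coupling the heavy state, of four-momentum $\mathcal{K}$, to three massless fermions. As in polarized muon decay,
\begin{equation}
 |\mathcal{M}|^2=128\,U^2\GF^2\,(\mathcal{K}_\pm\cdot q_1)(q_2\cdot q_3)\;,\qquad
 \mathcal{K}_\pm\equiv k_\pm(1,\pm\hat{\bf k})\;,
\end{equation}
where the upper sign refers to the strongly coupled helicity, and $\mathcal{K}_\pm\cdot\mathcal{K}=M^2/2$. The decay rate is $U^2\GF^2M^6/(192\pi^3\omega)$.

For scatterings, any one of the three fermions is incoming, with momentum $q$. Let $\mathcal{P}\equiv\mathcal{K}+q$. The two-body phase space has the volume $1/(8\pi)$, and the outgoing momenta average to $\langle q_i^\mu q_j^\nu\rangle=(\mathcal{P}^2g^{\mu\nu}+2\mathcal{P}^\mu\mathcal{P}^\nu)/12$. The three channels add up to $128\,U^2\GF^2X$, where
\begin{equation}
 X=\tfrac23M^2\,\mathcal{K}_\pm\cdot q+\tfrac16M^2\,\mathcal{K}\cdot q+\tfrac53(\mathcal{K}_\pm\cdot q)(\mathcal{K}\cdot q)\;.
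\end{equation}
Its angular average is $\bar X=\frac16M^2q\,(4k_\pm+\omega)+\frac53q^2k_\pm(\omega\pm k/3)$. With Boltzmann statistics, the scattering rate is $2U^2\GF^2/(\pi^3\omega)\int_0^\infty{\rm d}q\,q\,e^{-q/T}\bar X$. Adding the decays and summing over operators,
\begin{equation}
 \Gamma\,(1\pm r)=\frac{\mathcal{N}U^2\GF^2}{\pi^3\omega}
 \Bigl[\frac{M^6}{192}+\frac23M^2T^3(4k_\pm+\omega)+20\,T^4k_\pm\Bigl(\omega\pm\frac k3\Bigr)\Bigr]\;. \label{rates}
\end{equation}
For massless leptons and four massless quarks, $\mathcal{N}\approx12$. We adopt $\mathcal{N}=8$ to allow for masses and Pauli blocking. In eq.~\eqref{eff}, a change of $\mathcal{N}$ can be absorbed into a common rescaling of $U^2$ and $\Delta$.

In terms of the modified Bessel functions $K_n(\zeta)$, the averages that we need are
\begin{equation}
 \Bigl\langle\frac M\omega\Bigr\rangle=\frac{K_1}{K_2}\equiv R\;,\qquad
 \frac{\langle k\rangle}{T}=\frac{2(\zeta^2+3\zeta+3)e^{-\zeta}}{\zeta^2K_2}\;,\qquad
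 \Bigl\langle\frac k\omega\Bigr\rangle=\frac{2(\zeta+1)e^{-\zeta}}{\zeta^2K_2}\;,
\end{equation}
as well as $\langle\omega\rangle=(\zeta R+3)T$ and $\langle k^2/\omega\rangle=3T$. With $\Gamma_0\equiv\mathcal{N}U^2\GF^2T^5/\pi^3$ and eq.~\eqref{eos}, they give
\begin{align}
 \langle\Gamma\rangle&=\Gamma_0\Bigl[\frac{\zeta^5R}{192}+2\zeta^2+10(\zeta R+4)\Bigr]\;, &
 \langle r\Gamma\rangle&=\Gamma_0\Bigl[\frac{4\zeta^2}{3}\Bigl\langle\frac k\omega\Bigr\rangle+\frac{40\langle k\rangle}{3T}\Bigr]\;,\nonumber\\
 Y_{\rm eq}&=\frac{T^3\zeta^2K_2}{2\pi^2s}\;, & S&=(\zeta R-0.3)\,Y_{\rm eq}\;.
\end{align}

These expressions can be checked against the full rates of ref.~\cite{gl}. For $M=2$~GeV, $T=0.5$~GeV and $U^2=5.9\times10^{-9}$, the low-energy constants quoted there correspond to $\Gh=2.32$ and $r=2\times0.800/2.323=0.69$. Our formulae give $\Gh=2.8$ and $r=0.65$.

\end{document}
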